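\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\rW}{\mathrm{W}}
\newcommand{\rC}{\mathrm{C}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rX}{\mathrm{X}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\nH}{\nabla_{\mathrm{H}}}
\newcommand{\DH}{\Delta_{\mathrm{H}}}
\newcommand{\divH}{\operatorname{div}_{\mathrm{H}}}
\newcommand{\dv}{\operatorname{div}}
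\newcommand{\vb}{\overline{v}}
\newcommand{\step}[2]{\smallskip\noindent\textbf{Step #1} (#2).}

\title[Uniqueness by noise for a Budyko-type model]{Uniqueness by noise for a
Budyko-type energy balance model coupled to geophysical flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Budyko's energy balance model, whose co-albedo jumps at the freezing
temperature, can have several solutions with the same smooth initial value. We
show that nowhere degenerate additive noise restores uniqueness, both on the
sphere and when the model is coupled to the three-dimensional primitive
equations by a dynamic boundary condition. One arbitrarily weak fractional
Brownian motion of any Hurst index $H<1$ suffices. Almost every noise path gives
a unique, global, strong solution, simultaneously for all co-albedos of bounded
variation and all data in $\rW^{2-2/p,p}$ with $p>\max\{5,2/(1-H)\}$. For $H=1$
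uniqueness fails.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Consider an ocean whose surface temperature is subject to a discontinuous
ice-albedo feedback and to a random heat flux. Without noise, the initial state
does not determine the evolution of such a system. We ask whether it does once
the noise is switched on. The equations under consideration are
\begin{equation}\label{eq:model}
\left\{
\begin{aligned}
\partial_t v+u\cdot\nabla v-\Delta v+\nH\pi&=0, &&\text{in }\cO\times(0,\tau),\\
\partial_z\pi=-T,\qquad \dv u&=0, &&\text{in }\cO\times(0,\tau),\\
\partial_tT+u\cdot\nabla T-\Delta T&=0, &&\text{in }\cO\times(0,\tau),\\
T|_{\Gamma_u}&=\rho, &&\text{in }G\times(0,\tau),\\
\mathrm{d}\rho+\bigl(\vb\cdot\nH\rho-\DH\rho+(\partial_zT)|_{\Gamma_u}\bigr)\dd t
&=\bigl(Q\beta(\rho)-g(\rho)\bigr)\dd t+\mathrm{d}\xi, &&\text{in }G\times(0,\tau),\\
v(0)=v_0,\qquad T(0)&=T_0.
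\end{aligned}
\right.
\end{equation}
In this system $G=\R^2/\mathbb{Z}^2$ is the torus, $\cO=G\times(0,1)$, and
$\Gamma_u=G\times\{1\}$ and $\Gamma_b=G\times\{0\}$ are the surface and the
bottom. The unknowns are the velocity $u=(v,w)$, the pressure $\pi$, the
temperature $T$ and the surface temperature $\rho$. A bar denotes the vertical
average, and the subscript $\rH$ marks horizontal derivatives. We impose
\begin{equation}\label{eq:bc}
\partial_zv=0\ \text{ and }\ w=0\ \text{ on }\Gamma_u\cup\Gamma_b,
\qquad \partial_zT=0\ \text{ on }\Gamma_b.
\end{equation}
The function $Q=Q(x)$ is the insolation and $g$ is the emitted radiation. The
co-albedo $\beta$ is only assumed to be of bounded variation. The main example
is Budyko's choice
\begin{equation}\label{eq:budyko}
\beta(\rho)=\beta_i\ \text{ for }\rho<\rho_c,\qquad
\beta(\rho)=\beta_w\ \text{ for }\rho>\rho_c,\qquad 0<\beta_i<\beta_w,
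\end{equation}
where $\rho_c$ is the freezing temperature. The noise is
\begin{equation}\label{eq:noise}
\xi(t,x)=\sum_{k\geq1}\sigma_k(x)B_k(t),
\end{equation}
with independent fractional Brownian motions $B_k$ of Hurst index $H\in(0,1)$.
The value $H=1/2$ corresponds to white noise in time.

The primitive equations go back to Lions, Temam and Wang \cite{LTW}, and their
global strong well-posedness is due to Cao and Titi \cite{CT}. System
\eqref{eq:model} was introduced by Del Sarto, Hieber and Z\"ochling \cite{DHZ},
who proved global strong well-posedness for a \emph{smooth} co-albedo, that is,
for a model of Sellers type. For recent progress on boundary noise of a
different kind, see \cite{Z}.

For the co-albedo \eqref{eq:budyko}, D\'iaz \cite{Diaz93,Diaz97} showed that
uniqueness fails already in the absence of an ocean. Stochastic versions of
Budyko's model were studied by D\'iaz, Langa and Valero \cite{DLV} and by D\'iaz
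and D\'iaz \cite{DD}. As far as we know, uniqueness has been available only
under non-degeneracy conditions on the unknown solution, with or without noise.
Recent work on stochastic energy balance models, such as \cite{DFL}, stays
within the Sellers class.

Regularization by noise is well understood in other settings. Davie \cite{Davie}
proved path-by-path uniqueness for ordinary differential equations with bounded
drift and Brownian noise. For the one-dimensional heat equation with space-time
white noise we refer to Gy\"ongy and Pardoux \cite{GP} and to Butkovsky and
Mytnik \cite{BM}. These results rely on a noise that acts in every direction of
the phase space, whereas \eqref{eq:noise} may be one-dimensional and acts only
on the boundary. Closer to our situation is the averaging method of Catellier
and Gubinelli \cite{CG}, which Catellier and Harang \cite{CH} applied to heat
equations with a sufficiently irregular, spatially constant perturbation. For a
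drift in $\rC^s$, that method requires at least $s>1-\frac1{2H}$, which excludes
jumps as soon as $H\geq1/2$. Note also that the coupling in \eqref{eq:model}
destroys the comparison principle.

This article has three goals. The first is to prove that \eqref{eq:model} has a
\emph{unique, global, strong} solution whenever $\sum_k\sigma_k^2$ is bounded
away from zero. No smallness of the data and no lower bound on the strength of
the noise is needed. Uniqueness holds path by path, and the exceptional null set
is the same for all data and all co-albedos. We obtain the same result for the
classical Budyko model on the sphere.

The second goal is stability. We show that the solution is a locally Lipschitz
function of the data and of the co-albedo, the latter being measured in
$\rL^1(\R)$. In particular, Sellers' model converges to Budyko's at a rate that
is linear in the width of the transition zone.

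The third goal is to determine how irregular the forcing must be. Every Hurst
index $H<1$ is admissible, and $H=1$ is not.

Let us describe the method. From \cite{DHZ} we take the key idea: the operator
\begin{equation}\label{eq:A}
A(T,\rho):=\bigl(\Delta T,\ \DH\rho-(\partial_zT)|_{\Gamma_u}\bigr)
\end{equation}
has maximal regularity on $\rL^p(\cO)\times\rL^p(G)$ for \emph{every}
$p\in(1,\infty)$, so that the boundary noise can be split off in the manner of
Da Prato and Debussche \cite{DPD}. In \cite{DHZ} the splitting serves to
remove the noise. We use it to compare $\rho$ with the noise. Since
$\beta(\rho)$ is bounded, large values of $p$ show that $\rho-\xi$ is more
regular in time than $\xi$. At a fixed point $x$, the surface temperature is
therefore a fractional Brownian motion plus a smoother path. We prove that all
such sums have bounded occupation densities. Consequently the map
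$\rho\mapsto\beta(\rho)$ becomes Lipschitz \emph{after integration in time}, and
the smoothing of $\e^{tA}$ turns this into a Gronwall inequality. For Brownian
motion, bounds on local times that are uniform over H\"older curves are due to
Bass and Burdzy \cite{BB}. Our proof is a short dyadic argument that covers all
$H<1$.

Two questions are left open. We do not identify the solutions selected as the
noise tends to zero. Moreover, as in the stochastic part of \cite{DHZ}, the
surface is transported by $\vb$. For transport by $v|_{\Gamma_u}$ we obtain
uniqueness but not global existence, see Remark~\ref{rem:trace}.

Section~\ref{sec:background} reviews Budyko's model, and Section~\ref{sec:main}
contains the main results. The linear theory is developed in
Section~\ref{sec:linear} and global existence is proved in
Section~\ref{sec:global}. Section~\ref{sec:occupation} deals with occupation
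times, and Section~\ref{sec:unique} with uniqueness.

\section{Background on energy balance models with discontinuous co-albedo}
\label{sec:background}

Energy balance models originate in the work of Budyko \cite{Budyko} and Sellers
\cite{Sellers}, and the idea of representing the weather by a random forcing is
due to Hasselmann \cite{Has}. On a closed surface $\mathcal{M}$, typically the
sphere, the resulting equation is
\begin{equation}\label{eq:ebm}
\mathrm{d}\rho-\Delta_{\mathcal{M}}\rho\dd t
=\bigl(Q\beta(\rho)-g(\rho)\bigr)\dd t+\mathrm{d}\xi,\qquad \rho(0)=\rho_0 .
\end{equation}
The emission $g$ is either affine or given by the Stefan--Boltzmann law
$g(\rho)=|\rho|^3\rho$. Zonally symmetric solutions on the sphere solve the
one-dimensional model with Legendre diffusion. A deep ocean with a prescribed
velocity was added to the deterministic model by D\'iaz and Tello \cite{DT07}.

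The jump in \eqref{eq:budyko} has the destabilizing sign. A region at the
temperature $\rho_c$ may thaw, absorb more radiation and warm further, or it may
freeze and cool further. Uniqueness is recovered among solutions that satisfy a
non-degeneracy condition of the type
\begin{equation}\label{eq:nondeg}
\bigl|\{x:\ |\rho(t,x)-\rho_c|\leq\eps\}\bigr|\leq C\eps ,
\end{equation}
see \cite{Diaz93,DT99}. This is a hypothesis on the solution, and it may fail
when the ice line $\{\rho=\rho_c\}$ changes its topology. In the stochastic case
\cite{DLV} accordingly works with a multivalued random dynamical system. We
shall see that the noise enforces an analogue of \eqref{eq:nondeg} in which the
roles of $t$ and $x$ are exchanged.

\section{Preliminaries and Main Results}\label{sec:main}

Throughout, $\tau\in(0,\infty)$ is fixed and arbitrary.

\subsection{Functional setting}
For $q\in[1,\infty]$ let $\rX_q:=\rL^q(\cO)\times\rL^q(G)$. All $\rL^q$-norms in
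space are denoted by $\|\cdot\|_q$. For $q\in(1,\infty)$ we realize the operator
\eqref{eq:A} in $\rX_q$ with domain
\[
\D(A):=\{(T,\rho)\in\rW^{2,q}(\cO)\times\rW^{2,q}(G):\
T|_{\Gamma_u}=\rho,\ (\partial_zT)|_{\Gamma_b}=0\}.
\]
The hydrostatic Helmholtz projection
$\cP f:=f-\nH\DH^{-1}\divH\overline f$ is bounded from $\rL^q(\cO;\R^2)$ onto
$\rL^q_{\overline\sigma}:=\{v:\divH\vb=0\}$. The hydrostatic Stokes operator
$A_S:=\cP\Delta$ is defined on those
$v\in\rW^{2,q}\cap\rL^q_{\overline\sigma}$ for which $\partial_zv=0$ on
$\Gamma_u\cup\Gamma_b$. For these boundary conditions, $\e^{tA_S}$ is the
restriction of the Neumann heat semigroup.

For $p>5$ and $a\leq\tau$ we set
\[
\E^v(a):=\rW^{1,p}(0,a;\rL^p_{\overline\sigma})\cap\rL^p(0,a;\D(A_S)),\qquad
\E^U(a):=\rW^{1,p}(0,a;\rX_p)\cap\rL^p(0,a;\D(A)).
\]
The corresponding trace spaces $\rX^v_{\mathrm{tr}}$ and $\rX^U_{\mathrm{tr}}$
consist of the elements of the ground spaces whose components lie in
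$\rW^{2-2/p,p}$ and satisfy the boundary conditions of $\D(A_S)$ and $\D(A)$,
respectively; see \cite{GGHHK,DHZ}. We include the supremum in time of the trace
norm in the norms of $\E^v(a)$ and $\E^U(a)$. As $p>5$, both spaces embed
compactly into $\rC([0,a];\rC^1)$, with an embedding constant independent of
$a$. By the mixed derivative theorem \cite{PS}, the surface component of
$(\theta,r)\in\E^U(\tau)$ satisfies
\begin{equation}\label{eq:embed}
\|r\|_{\rC^\alpha([0,\tau];\rC(G))}\leq C\|(\theta,r)\|_{\E^U(\tau)},
\qquad 0<\alpha<1-2/p .
\end{equation}

\subsection{The reformulated model}
The semigroup $\e^{tA}$ is analytic on $\rX_q$, see Lemma~\ref{lem:maxreg}. For
an interval $J=[t_0,t_1]$ and a H\"older continuous $F\colon J\to\rX_q$ we may
thus define
\begin{equation}\label{eq:conv}
\int_J\e^{(t_1-s)A}\dd F(s):=\e^{|J|A}\bigl(F(t_1)-F(t_0)\bigr)
+\int_JA\e^{(t_1-s)A}\bigl(F(s)-F(t_1)\bigr)\dd s .
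\end{equation}
If $F'$ is bounded, an integration by parts shows that this equals
$\int_J\e^{(t_1-s)A}F'(s)\dd s$. Let
\[
Z(t)=(Z_T,Z_\rho)(t):=\int_0^t\e^{(t-s)A}\dd\bigl(0,\xi(s)\bigr).
\]
For $H=1/2$ this is the usual stochastic convolution. Observe that $Z$ has a
non-trivial bulk component $Z_T$, although the noise acts only on the surface.

We eliminate the pressure and use
\[
w(x,z)=-\int_0^z\divH v\dd z'=\int_z^1\divH v\dd z'.
\]
For $y\in\R$, let $[\beta](y)$ be the closed interval with endpoints $\beta(y-)$
and $\beta(y+)$.

\begin{defn}\label{def:sol}
A \emph{strong solution} of \eqref{eq:model}--\eqref{eq:bc} on $[0,a]$ is a
triple $(v,T,\rho)$ with $v\in\E^v(a)$ and
$V=(\theta,r):=(T,\rho)-Z\in\E^U(a)$ which attains the initial values and
satisfies
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\partial_tv-A_Sv&=\cP\Bigl(-u\cdot\nabla v+\nH\int_0^zT\dd z'\Bigr),\\
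\partial_tV-AV&=\bigl(-u\cdot\nabla T,\ -\vb\cdot\nH\rho+Qb-g(\rho)\bigr)
\end{aligned}
\right.
\end{equation}
for some measurable function $b$ with $b\in[\beta](\rho)$ almost everywhere.
\end{defn}

This definition concerns one fixed path $\xi$. No adaptedness is required.

\subsection{Main results}
We work under the following hypotheses.

\smallskip\noindent
{\bf Assumption (A).} Let $p>5$ and suppose that
\begin{enumerate}[(i)]
\item $v_0\in\rX^v_{\mathrm{tr}}$ and
$(T_0,T_0|_{\Gamma_u})\in\rX^U_{\mathrm{tr}}$;
\item $Q\in\rL^\infty(G)$, and $\beta\colon\R\to\R$ has finite total variation
$|\beta'|(\R)$;
\item $g$ is non-decreasing, locally Lipschitz, and $|g(y)|\leq C(1+y^4)$.
\end{enumerate}

\noindent
{\bf Assumption (N).} The noise is given by \eqref{eq:noise} with $H\in(0,1)$,
and
\[
\sum_k\|\sigma_k\|_{\rC^2(G)}<\infty,\qquad
\inf_{x\in G}\sum_k\sigma_k(x)^2>0 .
\]

For instance, $\xi=\eps B_1$ satisfies (N) for every $\eps>0$. The existence of
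solutions does not depend on the irregularity of the forcing.

\begin{thm}[Global existence]\label{thm:exist}
Assume {\rm(A)}, and let $\xi\in\rC^\kappa([0,\tau];\rC^2(G))$ with $\xi(0)=0$
and $\kappa\in(0,1)$. Then \eqref{eq:model}--\eqref{eq:bc} has a strong solution
on $[0,\tau]$.
\end{thm}

Our main result is the following.

\begin{thm}[Path-by-path uniqueness and stability]\label{thm:main}
Assume {\rm(N)} and let $p>\max\{5,\frac2{1-H}\}$. There is an event $\Omega_0$
of probability one, depending only on the noise, $p$ and $\tau$, such that the
following holds for every path in $\Omega_0$ and all $v_0,T_0,Q,\beta,g$
satisfying {\rm(A)}.
\begin{enumerate}[(a)]
\item System \eqref{eq:model}--\eqref{eq:bc} has exactly one strong solution on
$[0,\tau]$.
\item There is $C>0$ such that
$|\{(t,x):|\rho(t,x)-y|\leq\eps\}|\leq C\eps$ for all $y\in\R$ and $\eps>0$. In
particular, $b=\beta(\rho)$ almost everywhere.
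\item Let $(v_j,T_j,\rho_j)$, $j=1,2$, be the solutions with data
$(v_{0,j},T_{0,j})$ and co-albedos $\beta_j$. Then
\begin{multline*}
\sup_{[0,\tau]}\bigl(\|v_1-v_2\|_p+\|T_1-T_2\|_\infty+\|\rho_1-\rho_2\|_\infty\bigr)\\
\leq C\bigl(\|v_{0,1}-v_{0,2}\|_{\rW^{1,p}}+\|T_{0,1}-T_{0,2}\|_\infty
+\|\beta_1-\beta_2\|_{\rL^1(\R)}\bigr).
\end{multline*}
The constant depends on the path. It depends on the data and the co-albedos only
through bounds for the trace norms and for $\|\beta_j\|_\infty+|\beta_j'|(\R)$.
\end{enumerate}
For deterministic data, the solution is adapted to the completed filtration of
the noise.
\end{thm}

\begin{cor}[From Sellers to Budyko]\label{cor:sellers}
In the setting of Theorem~\ref{thm:main}, let $\beta$ be given by
\eqref{eq:budyko} and let
\[
\beta^\eps(y):=\beta_i+\tfrac12(\beta_w-\beta_i)
\bigl(1+\tanh\tfrac{y-\rho_c}{\eps}\bigr).
\]
On $\Omega_0$, the solutions for $\beta^\eps$ and $\beta$ with the same data
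differ by at most $C\eps$ in the norm of Theorem~\ref{thm:main}{\rm(c)}.
\end{cor}

For \eqref{eq:ebm}, a strong solution is a function $\rho$ with
$\rho-\xi\in\rW^{1,p}(0,\tau;\rL^p)\cap\rL^p(0,\tau;\rW^{2,p})$ that solves the
equation with some $b\in[\beta](\rho)$ in place of $\beta(\rho)$.

\begin{thm}[The model without ocean]\label{thm:sphere}
Let $\mathcal{M}$ be a closed smooth Riemannian surface, assume {\rm(N)} on
$\mathcal{M}$ and let $p>\max\{5,\frac2{1-H}\}$. Almost surely, for all
$\rho_0\in\rW^{2-2/p,p}(\mathcal{M})$ and all $Q,\beta,g$ as in {\rm(A)},
equation \eqref{eq:ebm} has exactly one strong solution on $[0,\tau]$.
Assertions {\rm(b)} and {\rm(c)} of Theorem~\ref{thm:main} hold with the
velocity and the bulk temperature omitted, and with $\rho_0$ in place of $T_0$.
\end{thm}

Finally, the condition $H<1$ cannot be relaxed.

\begin{prop}[Non-uniqueness]\label{prop:nonunique}
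Let $\beta$ be given by \eqref{eq:budyko}, $Q\equiv1$, $v_0=0$,
$T_0\equiv\rho_c$ and $\xi(t,x)=ct$, where
\begin{equation}\label{eq:slope}
\beta_i+c<g(\rho_c)<\beta_w+c .
\end{equation}
Then \eqref{eq:model}--\eqref{eq:bc} has at least three strong solutions on
$[0,\tau]$.
\end{prop}

\begin{rem}
The case $c=0$ is the deterministic model. A fractional Brownian motion with
$H=1$ is of the form $ct$ with a standard Gaussian variable $c$, and
\eqref{eq:slope} then holds with positive probability.
\end{rem}

\section{Linear theory and local well-posedness}\label{sec:linear}

We begin by recalling the result on which our approach rests. For $A$ it is a
consequence of the bounded $\mathcal{H}^\infty$-calculus established in
\cite[Section~5]{DHZ}, and for $A_S$ we refer to \cite{GGHHK}.

\begin{lem}\label{lem:maxreg}
For every $q\in(1,\infty)$, the operators $A$ and $A_S$ generate analytic
$\rC_0$-semigroups on $\rX_q$ and $\rL^q_{\overline\sigma}$, and they have
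maximal $\rL^q$-regularity on $(0,\tau)$. In particular, for $a\leq\tau$ the
solution of $\partial_tV-AV=f$, $V(0)=V_0$ satisfies
\[
\|V\|_{\E^U(a)}\leq C\bigl(\|f\|_{\rL^p(0,a;\rX_p)}
+\|V_0\|_{\rX^U_{\mathrm{tr}}}\bigr)
\]
with $C$ independent of $a$, and likewise for $A_S$.
\end{lem}

\begin{lem}\label{lem:semigroup}
Let $q\in(3/2,\infty)$ and $0<t\leq\tau$.
\begin{enumerate}[(i)]
\item $\|\e^{tA}U\|_\infty\leq\|U\|_\infty$ and
$\|\e^{tA}U\|_\infty+t\|A\e^{tA}U\|_\infty\leq Ct^{-\frac3{2q}}\|U\|_q$.
\item If $f_1\in\rL^q(\cO;\R^3)$ has vanishing normal trace,
$f_2\in\rL^q(G;\R^2)$, and $U=(\dv f_1,\divH f_2)\in\rX_q$, then
\[
\|\e^{tA}U\|_\infty\leq Ct^{-\frac12-\frac3{2q}}\bigl(\|f_1\|_q+\|f_2\|_q\bigr).
\]
\item If $J=[t_0,t_1]\subset[0,\tau]$ and $F\in\rC^\nu(J;\rX_q)$ with
$\nu>\frac3{2q}$, then
\[
\Bigl\|\int_J\e^{(t_1-s)A}\dd F(s)\Bigr\|_\infty
\leq C|J|^{\nu-\frac3{2q}}[F]_{\rC^\nu(J;\rX_q)} .
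\]
\end{enumerate}
\end{lem}

\begin{proof}
By Green's formula, the flux through $\Gamma_u$ cancels between the two
components:
\begin{equation}\label{eq:green}
\langle A(T,\rho),(\psi,\chi)\rangle
=-\int_\cO\nabla T\cdot\nabla\psi-\int_G\nH\rho\cdot\nH\chi
\qquad\text{if }\psi|_{\Gamma_u}=\chi .
\end{equation}
Choosing $(\psi,\chi)=(|T|^{n-2}T,|\rho|^{n-2}\rho)$ shows that $\e^{tA}$ is a
contraction on $\rX_n$ for all $n\geq2$, and hence on $\rX_\infty$. The second
bound in (i) follows from analyticity and from the inequality
$\|f\|_\infty\leq C\|f\|_q^{1-3/(2q)}\|f\|_{\rW^{2,q}}^{3/(2q)}$.

By \eqref{eq:green}, the semigroups on $\rX_q$ and $\rX_{q'}$ are adjoint to
each other. Analyticity and interpolation give
$\|\e^{tA}\Psi\|_{\rW^{1,q'}\times\rW^{1,q'}}\leq Ct^{-1/2}\|\Psi\|_{q'}$.
Integrating by parts in $\langle U,\e^{tA}\Psi\rangle$, we find
$\|\e^{tA}U\|_q\leq Ct^{-1/2}(\|f_1\|_q+\|f_2\|_q)$. Together with (i), this
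proves (ii). For (iii), insert (i) into \eqref{eq:conv}.
\end{proof}

Part (iii) of the next lemma says that the heat exchange with the ocean is of
lower order compared with the noise.

\begin{lem}\label{lem:Z}
Let $\xi\in\rC^\kappa([0,\tau];\rC^2(G))$ with $\xi(0)=0$. Then
\begin{enumerate}[(i)]
\item $Z$, $\nH Z$ and $\nH^2Z$ are bounded on $[0,\tau]$ with values in
$\rX_\infty$;
\item $\|u\cdot\nabla Z_T(t)\|_q\leq C\|v\|_{\rW^{1,q}}$ for $q\in(1,\infty)$,
$t\leq\tau$ and $v\in\rW^{1,q}\cap\rL^q_{\overline\sigma}$;
\item $Z_\rho-\xi\in\rC^\alpha([0,\tau];\rC(G))$ for all
$0<\alpha<\frac{1+\kappa}2$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $A$ commutes with horizontal translations, (i) follows from
Lemma~\ref{lem:semigroup}(iii), applied with large $q$ to $\xi$, $\nH\xi$ and
$\nH^2\xi$.

Let $Y(t)=(Y_T,Y_\rho)(t):=\int_0^t\e^{(t-s)A}(0,\xi(s))\dd s$. By maximal
H\"older regularity for analytic semigroups \cite[Theorem~4.3.1]{Lun}, we have
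\[
Y\in\rC^{1+\kappa}([0,\tau];\rX_q)\cap\rC^\kappa([0,\tau];\D(A)),\qquad
Z=\partial_tY=AY+(0,\xi)
\]
for every $q\in(1,\infty)$. Extend $Y_T$ by zero to $t<0$ and evenly across
$\Gamma_b$. Then $Y_T$, and hence $Z_T$, solves the heat equation in
$G\times(-1,1)\times(-\infty,\tau)$. The interior gradient estimate yields
$|\partial_zZ_T|\leq C(1-z)^{-1}$. As $w=\int_z^1\divH v\dd z'$, Hardy's
inequality gives $\|(1-z)^{-1}w\|_q\leq C\|\nH v\|_q$. This proves (ii).

For (iii), write $Z_\rho-\xi=\DH Y_\rho-(\partial_zY_T)|_{\Gamma_u}$. By (i),
$\DH Y_\rho$ and $Y_T$ are Lipschitz in time with values in $\rL^\infty$. For
$q>3$ and $\mu:=(2-3/q)^{-1}$ we have
$\|\nabla f\|_\infty\leq C\|f\|_\infty^{1-\mu}\|f\|_{\rW^{2,q}}^{\mu}$, so that
\[
\|\nabla Y_T(t)-\nabla Y_T(s)\|_\infty\leq C|t-s|^{1-\mu+\kappa\mu}.
\]
The exponent tends to $\frac{1+\kappa}2$ as $q\to\infty$.
\end{proof}

\begin{lem}[Local well-posedness for Lipschitz co-albedo]\label{lem:local}
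In the setting of Theorem~\ref{thm:exist}, let $\beta$ be Lipschitz. Then there
is a unique maximal strong solution. It exists on $[0,\tau]$ provided that the
trace norms of $v$ and $V$ stay bounded.
\end{lem}

\begin{proof}
The trace spaces embed into $\rC^1$. By Lemma~\ref{lem:Z}, the right-hand side
of \eqref{eq:system} with $b=\beta(\rho)$ therefore maps
$\rX^v_{\mathrm{tr}}\times\rX^U_{\mathrm{tr}}$ into
$\rL^p_{\overline\sigma}\times\rX_p$, and it is bounded and Lipschitz on bounded
sets, uniformly in $t$. Its $\rL^p$-norm over a time interval of length $a$
carries a factor $a^{1/p}$. Lemma~\ref{lem:maxreg} and the contraction principle
give a unique solution on an interval whose length depends only on the trace
norms of the data. The same argument applies at any later initial time.
\end{proof}

\section{Global existence: arbitrary H\"older forcing}\label{sec:global}

In this section the hypotheses of Theorem~\ref{thm:exist} are in force. It is
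essential that the following estimate involves no derivative of $\beta$.

\begin{prop}[A priori bounds]\label{prop:apriori}
Every strong solution on $[0,a]$, $a\leq\tau$, satisfies
\[
\|v\|_{\E^v(a)}+\|V\|_{\E^U(a)}\leq R .
\]
Here $R$ depends only on $\tau$, $p$, $\xi$, $Q$, $g$, and on bounds for
$\|\beta\|_\infty$ and for the trace norms of the data.
\end{prop}

\begin{proof}
All constants below have the dependence stated for $R$. Let $q\geq2$ and
$\Theta:=|\theta|^{q/2}$. We test the second equation of \eqref{eq:system} with
$(|\theta|^{q-2}\theta,|r|^{q-2}r)$ and use \eqref{eq:green}. The transport
terms of $\theta$ and $r$ vanish, since $u$ and $\vb$ are solenoidal. The
monotonicity of $g$ gives $-g(r+Z_\rho)r\leq-g(Z_\rho)r$. With Lemma~\ref{lem:Z}
we obtain
\begin{equation}\label{eq:Lq}
\frac{\mathrm{d}}{\mathrm{d}t}\bigl(\|\theta\|_q^q+\|r\|_q^q\bigr)
+\int_\cO|\theta|^{q-2}|\nabla\theta|^2
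\leq C\|v\|_{\rH^1}\bigl\||\theta|^{q-1}\bigr\|_2
+C(1+\|\vb\|_q)\|r\|_q^{q-1}.
\end{equation}

\step{1}{Energy estimate and $\rH^1$-bound for the velocity}
Testing the velocity equation with $v$ and integrating the buoyancy term by
parts gives
\[
\frac{\mathrm{d}}{\mathrm{d}t}\|v\|_2^2+\|\nabla v\|_2^2\leq C(1+\|\theta\|_2^2).
\]
We add \eqref{eq:Lq} for $q=2$ and apply the inequalities of Young and Gronwall.
This bounds $\nabla\theta$, and hence $\nH\int_0^zT\dd z'$, in
$\rL^2((0,a)\times\cO)$. By the estimate of Cao and Titi \cite{CT}, in the form
given in \cite[Section~6]{GGHHK}, a strong solution of the primitive equations
with force $f$ is bounded in $\rL^\infty(0,a;\rH^1)$ in terms of $\tau$,
$\|v_0\|_{\rH^1}$ and $\|f\|_{\rL^2((0,a)\times\cO)}$. Thus
\begin{equation}\label{eq:H1}
\sup_{[0,a]}\bigl(\|v\|_{\rH^1}+\|v\|_6+\|\vb\|_q\bigr)\leq C
\qquad\text{for each }q<\infty,
\end{equation}
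where we used $\rH^1(G)\hookrightarrow\rL^q(G)$.

\step{2}{$\rL^q$-bounds for the temperature}
For every $\eps>0$,
\[
\bigl\||\theta|^{q-1}\bigr\|_2\leq1+\|\Theta\|_4^2
\leq1+\eps\|\nabla\Theta\|_2^2+C_\eps\|\theta\|_q^q .
\]
Hence \eqref{eq:Lq}, \eqref{eq:H1} and Gronwall's inequality give
$\sup_{[0,a]}\|V\|_q\leq C$ for each $q<\infty$.

\step{3}{$\rL^q$-bounds for the velocity and its shear}
We argue as in \cite{CLT}. The function $\omega:=\partial_zv$ is bounded,
vanishes on $\Gamma_u\cup\Gamma_b$, and is a weak solution of
\[
\partial_t\omega+u\cdot\nabla\omega-\Delta\omega
=(\divH v)\,\omega-\omega\cdot\nH v+\nH T .
\]
We test with $|\omega|^{q-2}\omega$ and integrate by parts horizontally on the
right-hand side. With $W:=|\omega|^{q/2}$, Young's inequality yields
\[
\frac{\mathrm{d}}{\mathrm{d}t}\|\omega\|_q^q+\|\nabla W\|_2^2
\leq C\int_\cO\bigl(|v|^2|\omega|^q+T^2|\omega|^{q-2}\bigr)
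\leq C\|v\|_6^2\|W\|_3^2+C\|T\|_q^2\|\omega\|_q^{q-2}.
\]
Since $\|W\|_3^2\leq\eps\|\nabla W\|_2^2+C_\eps\|\omega\|_q^q$, the previous
steps imply $\sup_{[0,a]}\|\omega\|_q\leq C$. From
$|v|\leq|\vb|+\int_0^1|\omega|\dd z$ we also get $\sup_{[0,a]}\|v\|_q\leq C$.

\step{4}{Maximal regularity}
Put $N_v:=1+\|v\|_{\E^v(a)}$ and $N_V:=1+\|V\|_{\E^U(a)}$. On both $\cO$ and $G$
we have the Gagliardo--Nirenberg inequalities
\[
\|f\|_\infty\leq C\|f\|_{12}^{4/5}\|f\|_{\rC^1}^{1/5},\qquad
\|f\|_{\rW^{1,2p}}^2\leq C\|f\|_\infty\|f\|_{\rW^{2,p}} .
\]
By Steps 2 and 3 they give
\[
\|v\|_{\rL^{2p}(0,a;\rW^{1,2p})}\leq CN_v^{3/5},\qquad
\|V\|_{\rL^{2p}(0,a;\rW^{1,2p}\times\rW^{1,2p})}\leq CN_V^{3/5}.
\]
Moreover,
\[
\|u\cdot\nabla v\|_p\leq C(\|v\|_{2p}+\|\omega\|_{2p})\|\nabla v\|_{2p},\qquad
\|u\cdot\nabla\theta\|_p\leq C\|v\|_{\rW^{1,2p}}\|\nabla\theta\|_{2p},
\]
and $\vb\cdot\nH r$ is estimated in the same way. The term $Qb-g(\rho)$ is
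bounded in $\rL^p(G)$ by Step 2 with $q=4p$. Lemmas~\ref{lem:maxreg} and
\ref{lem:Z} now imply
\[
N_v\leq C\bigl(N_v^{3/5}+N_V^{3/5}\bigr),\qquad N_V\leq CN_v^{3/5}N_V^{3/5}.
\]
The first inequality gives $N_v\leq CN_V^{3/5}$, and the second then becomes
$N_V\leq CN_V^{24/25}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $\beta_n$ be standard mollifications of $\beta$. By Lemma~\ref{lem:local}
and Proposition~\ref{prop:apriori}, the corresponding solutions $(v_n,V_n)$
exist on $[0,\tau]$ and are bounded in $\E^v(\tau)\times\E^U(\tau)$. A
subsequence converges weakly in this space and strongly in
$\rC([0,\tau];\rC^1)$, and $\beta_n(\rho_n)$ converges weakly-$*$ to some $b$.
All terms of \eqref{eq:system} pass to the limit. Since $\rho_n\to\rho$
uniformly, every accumulation point of $\beta_n(\rho_n(t,x))$ lies in the
interval $[\beta](\rho(t,x))$. Therefore $b\in[\beta](\rho)$ almost everywhere.
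\end{proof}

\section{Occupation times of the surface temperature}\label{sec:occupation}

A continuous path $\zeta\colon[0,\tau]\to\R$ has \emph{local time} $L$ if
$\int_If(\zeta(t))\dd t=\int_\R f(y)L(I,y)\dd y$ for all intervals
$I\subset[0,\tau]$ and all Borel functions $f\geq0$. Given exponents
$\kappa,\gamma,\eta\in(0,1)$ and $K\geq1$, we consider the condition
\begin{equation}\label{eq:irregular}
|\zeta(t)-\zeta(s)|\leq K|t-s|^\kappa,\qquad
|L(I,y)-L(I,y')|\leq K|I|^\gamma|y-y'|^\eta ,
\end{equation}
required for all $s,t,I,y,y'$. The following lemma is deterministic. In its
proof we freeze the perturbation on dyadic intervals, as in the sewing arguments
of \cite{CG}. The gain comes from the fact that only few of these intervals
contribute, and their number is controlled by the quantity being estimated.

\begin{lem}[Perturbation by a smoother path]\label{lem:perturb}
Let $\zeta$ satisfy \eqref{eq:irregular}, and let
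$|\varphi(t)-\varphi(s)|\leq K|t-s|^\alpha$ for some $\alpha\in[\kappa,1]$ with
\[
\lambda:=\gamma+\alpha\eta+\kappa-1>0 .
\]
Set $\nu:=\gamma+\kappa\eta$ and $m:=2+3/\lambda$. Then, for all intervals
$I\subset[0,\tau]$ and all Borel functions $f\geq0$,
\[
\int_If\bigl(\zeta(t)+\varphi(t)\bigr)\dd t
\leq C_{\lambda,\tau}K^m|I|^\nu\|f\|_{\rL^1(\R)} .
\]
\end{lem}

\begin{proof}
The function $L(I,\cdot)$ vanishes outside an interval of length $K|I|^\kappa$.
Thus \eqref{eq:irregular} implies
\begin{equation}\label{eq:supL}
L(I,y)\leq K^2|I|^\nu .
\end{equation}
Fix $\eps>0$ and an interval $I$ of length $\ell\leq1$. Define the finite number
\[
D:=\eps^{-1}\sup_{y\in\R}
\bigl|\{t\in I:|\zeta(t)+\varphi(t)-y|\leq\eps\}\bigr| .
\]
Covering $[y-R,y+R]$ by at most $2R/\eps$ intervals of length $2\eps$, we see
that
\begin{equation}\label{eq:cover}
\bigl|\{t\in I:|\zeta(t)+\varphi(t)-y|\leq R\}\bigr|\leq2RD
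\qquad\text{for }R\geq\eps .
\end{equation}

\step{1}{Dyadic approximation}
Fix $y$. Divide $I$ into $2^n$ intervals of length $h_n:=2^{-n}\ell$. On each of
them let $\varphi_n$ be the value of $\varphi$ at the left endpoint, and put
\[
S_n:=\bigl|\{t\in I:|\zeta(t)+\varphi_n(t)-y|\leq2\eps\}\bigr| .
\]
Let $n_*\geq0$ be the least integer with $Kh_{n_*}^\alpha\leq\eps$. Then
$|\varphi-\varphi_{n_*}|\leq\eps$, and by this and \eqref{eq:supL},
\begin{equation}\label{eq:ends}
\bigl|\{t\in I:|\zeta(t)+\varphi(t)-y|\leq\eps\}\bigr|\leq S_{n_*},\qquad
S_0\leq4\eps K^2\ell^\nu .
\end{equation}

\step{2}{Counting the intervals that contribute}
Let $n<n_*$, so that $\eps<Kh_n^\alpha\leq Kh_n^\kappa$. Let $J$ be an interval
of generation $n+1$, and let $c$ and $c'$ be the values of $\varphi_n$ and
$\varphi_{n+1}$ on $J$. The contribution of $J$ to $S_{n+1}-S_n$ is
\[
\int_{-2\eps}^{2\eps}\bigl(L(J,y-c'+s)-L(J,y-c+s)\bigr)\dd s .
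\]
As $|c-c'|\leq Kh_n^\alpha$, its modulus is at most
$4\eps K^2h_n^{\gamma+\alpha\eta}$. It vanishes unless $\zeta+c$ or $\zeta+c'$
comes within $2\eps$ of $y$ somewhere on $J$. In that case
\[
|\zeta+\varphi-y|\leq2\eps+Kh_n^\kappa+Kh_n^\alpha\leq4Kh_n^\kappa
\qquad\text{on all of }J .
\]
By \eqref{eq:cover}, there are at most
$8Kh_n^\kappa D/h_{n+1}=16Kh_n^{\kappa-1}D$ such intervals. Hence
\begin{equation}\label{eq:increment}
|S_{n+1}-S_n|\leq64\,\eps K^3h_n^\lambda D .
\end{equation}

\step{3}{Absorption}
Summing \eqref{eq:increment} over $n<n_*$, using \eqref{eq:ends} and taking the
supremum over $y$, we arrive at
\[
D\leq4K^2\ell^\nu+C_\lambda K^3\ell^\lambda D,\qquad
C_\lambda:=64\,(1-2^{-\lambda})^{-1}.
\]
Thus $D\leq8K^2\ell^\nu$ for $\ell\leq\ell_0:=(2C_\lambda K^3)^{-1/\lambda}$,
uniformly in $\eps$. An arbitrary interval $I$ is the union of at most
$1+\tau/\ell_0$ subintervals of length at most $\ell_0$. This proves the claim
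for indicator functions of intervals, and therefore for all Borel $f\geq0$.
\end{proof}

From now on we assume (N) and $p>\max\{5,\frac2{1-H}\}$. Fix
\[
H<\alpha<\min\Bigl\{1-\frac2p,\ \frac{1+H}2\Bigr\},\qquad
0<\eta<\eta_0:=\min\Bigl\{1,\ \frac{1-H}{2H}\Bigr\},
\]
and set $\kappa:=H-\delta$ and $\gamma:=1-H-H\eta-\delta$. We choose $\delta>0$
so small that $\kappa,\gamma>0$, $\eta+\delta<\eta_0$ and
\begin{equation}\label{eq:exponents}
\alpha<\frac{1+\kappa}2,\qquad \lambda=(\alpha-H)\eta-2\delta>0,\qquad
\nu=1-H-\delta(1+\eta)>\frac3{2p}.
\end{equation}
The last condition can be met because $1-H>2/p$.

\begin{lem}[Regularity of the noise]\label{lem:noise}
There is an event $\Omega_0$ of probability one on which
$\xi\in\rC^\kappa([0,\tau];\rC^2(G))$ and on which, for almost every $x\in G$,
the path $\xi(\cdot,x)$ satisfies \eqref{eq:irregular} with a constant $K(x)$
such that $K\in\rL^q(G)$ for all $q<\infty$.
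\end{lem}

\begin{proof}
Let $B$ be a standard fractional Brownian motion. Its $\rC^\kappa$-norm has
moments of all orders, which gives the first assertion by (N). It has a jointly
continuous local time, and for $0<\eta'<\eta_0$ and even $n$,
\[
\mathbf{E}\,|L(I,y)-L(I,y')|^n\leq C_n|I|^{n(1-H-H\eta')}|y-y'|^{n\eta'}
\]
for all $I\subset[0,\tau]$ and $y,y'\in\R$; see \cite{Berman} and
\cite[Lemma~2.5]{Xiao}. We take $\eta':=\eta+\delta$, so that $\eta'>\eta$ and
$1-H-H\eta'>\gamma$. Applying Kolmogorov's criterion first in $y$ and then in
time, we find that the variables
\[
K_j:=\sup_I\ |I|^{-\gamma}\,[L(I,\cdot)]_{\rC^\eta([j,j+1])},\qquad
j\in\mathbb{Z},
\]
have moments of all orders, uniformly in $j$. They vanish for
$|j|>1+\sup|B|$. Since $\sup|B|$ has Gaussian tails, the Cauchy--Schwarz
inequality shows that $\sum_jK_j$ has moments of all orders. Therefore $B$
satisfies \eqref{eq:irregular} with a constant having all moments.

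For fixed $x$, the process $\xi(\cdot,x)$ has the law of $sB$ with
$s=(\sum_k\sigma_k(x)^2)^{1/2}$. The local time of $sB$ is $s^{-1}L(I,y/s)$, and
$s$ is bounded above and below by (N). Let $K(x)\geq1$ be the least constant in
\eqref{eq:irregular} for $\xi(\cdot,x)$. It is jointly measurable in $x$ and the
sample point, because it is determined by countably many increments and
occupation times of intervals. We have shown that
$\sup_x\mathbf{E}\,K(x)^q<\infty$ for every $q\in\mathbb{N}$. Fubini's theorem
completes the proof.
\end{proof}

\begin{prop}[Occupation bound for solutions]\label{prop:occupation}
Fix a path in $\Omega_0$ and $R>0$. There is $\Lambda\in\rL^p(G)$ such that
every strong solution with $\|V\|_{\E^U(\tau)}\leq R$ satisfies
\begin{equation}\label{eq:occupation}
\int_If(\rho(t,x))\dd t\leq\Lambda(x)\,|I|^\nu\,\|f\|_{\rL^1(\R)}
\end{equation}
for almost every $x\in G$, all intervals $I\subset[0,\tau]$ and all Borel
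functions $f\geq0$.
\end{prop}

\begin{proof}
Write $\rho=\xi+\varphi$ with $\varphi:=r+(Z_\rho-\xi)$. By \eqref{eq:embed},
Lemma~\ref{lem:Z}(iii) and \eqref{eq:exponents}, the norm of $\varphi$ in
$\rC^\alpha([0,\tau];\rC(G))$ is bounded by a constant $C_R$.
Lemma~\ref{lem:perturb} gives \eqref{eq:occupation} with
$\Lambda:=C(K+C_R)^m$, and $\Lambda\in\rL^p(G)$ by Lemma~\ref{lem:noise}.
\end{proof}

\section{Uniqueness and stability: stochastic model}\label{sec:unique}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a path in $\Omega_0$. A strong solution exists by Theorem~\ref{thm:exist},
and Propositions~\ref{prop:apriori} and \ref{prop:occupation} apply to every
strong solution. Integrating \eqref{eq:occupation} over $G$ proves the estimate
in (b). Since $\beta$ has only countably many discontinuities, it follows that
$b=\beta(\rho)$ almost everywhere.

We now prove (c) for two arbitrary strong solutions, which also gives the
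uniqueness in (a). Differences are marked by a hat, so that $\hat v=v_1-v_2$ and
$\hat U=(\hat T,\hat\rho)=V_1-V_2$. Set
\[
d(t):=\sup_{s\leq t}\|\hat U(s)\|_\infty,\qquad
e_0:=\|\hat v(0)\|_{\rW^{1,p}}+\|\hat U(0)\|_\infty
+\|\beta_1-\beta_2\|_{\rL^1(\R)},
\]
and assume without loss of generality that $e_0<\infty$. By
Proposition~\ref{prop:apriori} and Lemma~\ref{lem:Z}, the functions $u_j$,
$\nabla v_j$, $T_j$ and $\rho_j$ are bounded by a constant with the dependence
stated in the theorem.

\step{1}{The velocity}
With $\Phi:=\int_0^z\hat T\dd z'$ we have
\[
\partial_t\hat v-A_S\hat v=\cP f+\cP\nH\Phi,\qquad
f:=-u_1\cdot\nabla\hat v-\hat u\cdot\nabla v_2,
\]
and $\|f\|_p\leq C\|\hat v\|_{\rW^{1,p}}$. Let $\psi_k$ solve
$\partial_t\psi_k-A_S\psi_k=\cP(\Phi e_k)$ with $\psi_k(0)=0$, where $e_1,e_2$
is the standard basis of $\R^2$. Horizontal derivatives commute with $A_S$ and
$\cP$, so that $\hat v=\partial_{x_1}\psi_1+\partial_{x_2}\psi_2+v_*$ with
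\[
v_*(t):=\e^{tA_S}\hat v(0)+\int_0^t\e^{(t-s)A_S}\cP f(s)\dd s .
\]
By Lemma~\ref{lem:maxreg},
$\|\psi_k\|_{\E^v(t)}\leq C\|d\|_{\rL^p(0,t)}$. The Neumann heat semigroup is
bounded on $\rW^{1,p}$, and its norm from $\rL^p$ to $\rW^{1,p}$ is at most
$Ct^{-1/2}$. Writing $N(t):=\|\hat v\|_{\rL^p(0,t;\rW^{1,p})}$, we deduce from
H\"older's inequality that $\|v_*(t)\|_{\rW^{1,p}}\leq C(e_0+N(t))$. Hence
\[
N(t)^p\leq Ce_0^p+C\int_0^td(s)^p\dd s+C\int_0^tN(s)^p\dd s,
\]
and Gronwall's inequality yields
\begin{equation}\label{eq:velocity}
N(t)+\|\hat v(t)\|_p\leq C\bigl(e_0+\|d\|_{\rL^p(0,t)}\bigr).
\end{equation}

\step{2}{Transport and emission}
The difference of the temperatures solves
\[
\partial_t\hat U-A\hat U=-(\dv f_1,\divH f_2)
-\bigl(0,g(\rho_1)-g(\rho_2)\bigr)+(0,f_3),
\]
where
\[
f_1:=u_1\hat T+\hat uT_2,\qquad
f_2:=\vb_1\hat\rho+(\vb_1-\vb_2)\rho_2,\qquad
f_3:=Q\bigl(\beta_1(\rho_1)-\beta_2(\rho_2)\bigr).
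\]
The field $f_1$ has vanishing normal trace, and $\dv f_1\in\rL^p$ by
Lemma~\ref{lem:Z}(ii). Furthermore,
\[
\|f_1\|_p+\|f_2\|_p+\|g(\rho_1)-g(\rho_2)\|_\infty
\leq C\bigl(d+\|\hat v\|_{\rW^{1,p}}\bigr).
\]
Because $p>5$, the function $t^{-\frac12-\frac3{2p}}$ belongs to
$\rL^{p'}(0,\tau)$. Duhamel's formula, Lemma~\ref{lem:semigroup}(i), (ii) and
\eqref{eq:velocity} therefore give
\begin{equation}\label{eq:duhamel}
\|\hat U(t)\|_\infty\leq C\bigl(e_0+\|d\|_{\rL^p(0,t)}\bigr)
+\Bigl\|\int_0^t\e^{(t-s)A}(0,f_3(s))\dd s\Bigr\|_\infty .
\end{equation}

\step{3}{The jump of the co-albedo}
Let $J=[t_0,t_1]\subset[0,\tau]$, and define
\[
M(y):=|\beta_1'|\bigl([y-d(t_1),\,y+d(t_1)]\bigr).
\]
By Fubini's theorem, $\|M\|_{\rL^1(\R)}=2d(t_1)\,|\beta_1'|(\R)$. Almost
everywhere in $J\times G$,
\[
|f_3|\leq\|Q\|_\infty\bigl(M(\rho_1)+|\beta_1-\beta_2|(\rho_2)\bigr).
\]
Applying \eqref{eq:occupation} to both solutions and taking the norm in
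$\rL^p(G)$, we obtain
\[
\Bigl\|\int_If_3(s)\dd s\Bigr\|_p\leq C|I|^\nu\bigl(d(t_1)+e_0\bigr)
\qquad\text{for every interval }I\subset J .
\]
Thus the primitive of $(0,f_3)$ lies in $\rC^\nu(J;\rX_p)$, with a seminorm that
is \emph{linear} in $d(t_1)$. By \eqref{eq:exponents} we have
$\mu:=\nu-\frac3{2p}>0$, and Lemma~\ref{lem:semigroup}(iii) shows that
\begin{equation}\label{eq:jump}
\Bigl\|\int_J\e^{(t_1-s)A}(0,f_3(s))\dd s\Bigr\|_\infty
\leq C_0|J|^\mu\bigl(d(t_1)+e_0\bigr).
\end{equation}

\step{4}{Conclusion}
Choose $h>0$ with $C_0h^\mu\leq\frac12$. Divide $[0,t]$ at the points
$t-h,t-2h,\dots$ and apply \eqref{eq:jump} to each piece. Since the semigroup is
contractive on $\rX_\infty$, the last term in \eqref{eq:duhamel} is at most
\[
\frac12\sum_{0\leq j<t/h}\bigl(d(t-jh)+e_0\bigr)
\leq\frac12d(t)+\frac1{2h}\int_0^td(s)\dd s+Ce_0 ,
\]
where we used that $d$ is non-decreasing. The resulting bound for
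$\|\hat U(t)\|_\infty$ is non-decreasing in $t$, so it also bounds $d(t)$. After
absorbing $\frac12d(t)$ we find
\[
d(t)^p\leq Ce_0^p+C\int_0^td(s)^p\dd s .
\]
Gronwall's inequality gives $d(\tau)\leq Ce_0$. Together with
\eqref{eq:velocity}, this proves (c).

It remains to verify adaptedness. For Lipschitz $\beta$, the solution on $[0,t]$
is obtained by Picard iteration and is thus a measurable function of
$\xi|_{[0,t]}$. The mollifications of a general $\beta$ satisfy
$|\beta_n'|(\R)\leq|\beta'|(\R)$ and $\|\beta_n-\beta\|_{\rL^1(\R)}\to0$. By
(c), the corresponding solutions converge on $\Omega_0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sellers}]
The functions $\beta^\eps$ and $\beta$ take values in $[\beta_i,\beta_w]$ and
have total variation $\beta_w-\beta_i$. Moreover,
$\|\beta^\eps-\beta\|_{\rL^1(\R)}=\eps(\beta_w-\beta_i)\log2$. Now apply
Theorem~\ref{thm:main}(c).
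\end{proof}

\begin{rem}\label{rem:trace}
Suppose that $\vb$ is replaced by $v|_{\Gamma_u}$ in the surface equation. Then
(b) and (c) remain true for any two strong solutions, with constants depending
on their norms. Indeed, Proposition~\ref{prop:occupation} does not use the
equation. In Step 2 the surface transport becomes
\[
\divH(v_1\hat\rho)-(\divH v_1)\hat\rho+\hat v\cdot\nH\rho_2,
\]
with the velocities evaluated on $\Gamma_u$. By the trace theorem, the last two
terms are bounded in $\rL^p(G)$ by $C(d+\|\hat v\|_{\rW^{1,p}})$. The proof of
Proposition~\ref{prop:apriori}, however, uses that $\vb$ is solenoidal.
\end{rem}

\subsection{The model without ocean}

\begin{proof}[Proof of Theorem~\ref{thm:sphere}]
The Laplace--Beltrami operator has maximal $\rL^p$-regularity \cite{PS}, and its
semigroup satisfies Lemma~\ref{lem:semigroup}(i) and (iii). The function
$r:=\rho-\xi$ solves
\[
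\partial_tr-\Delta_{\mathcal{M}}r=\Delta_{\mathcal{M}}\xi+Qb-g(r+\xi).
\]
Testing with $|r|^{q-2}r$, using the monotonicity of $g$ and letting
$q\to\infty$, we obtain $\|r(t)\|_\infty\leq\|\rho_0\|_\infty+Ct$. Hence the
right-hand side is bounded. It follows that $r$ is bounded in the maximal
regularity space, and by \eqref{eq:embed} in
$\rC^\alpha([0,\tau];\rC(\mathcal{M}))$. Existence follows by mollifying
$\beta$, as in the proof of Theorem~\ref{thm:exist}.

Lemmas~\ref{lem:perturb} and \ref{lem:noise} do not involve the geometry of $G$,
so \eqref{eq:occupation} holds on $\mathcal{M}$. Inequality \eqref{eq:duhamel}
holds for $\hat\rho$, with $\Delta_{\mathcal{M}}$ in place of $A$, because only
the emission term has to be estimated. Steps 3 and 4 above now apply without
change.
\end{proof}

\subsection{Failure of uniqueness for Lipschitz forcing}

\begin{proof}[Proof of Proposition~\ref{prop:nonunique}]
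For $\xi=ct$ we have $Z\in\E^U(\tau)$, and the noise amounts to the constant
source $(0,c)$. One solution is $v=0$, $T\equiv\rho_c$, with
$b=g(\rho_c)-c\in[\beta](\rho_c)$.

Next fix $b\in\{\beta_i,\beta_w\}$ and solve
\[
\partial_tU-AU=(0,f),\qquad f:=b+c-g(\rho),\qquad U(0)=(\rho_c,\rho_c),
\]
for $U=(T,\rho)$ on a short interval, as in Lemma~\ref{lem:local}. By uniqueness
and translation invariance, $U$ does not depend on $x$. The buoyancy term
therefore vanishes, and $(0,T,\rho)$ solves \eqref{eq:system} with the constant
co-albedo $b$. Since $A(\rho_c,\rho_c)=0$ and $f$ is continuous,
\[
t^{-1}\bigl(U(t)-U(0)\bigr)=t^{-1}\int_0^t\e^{(t-s)A}(0,f(s))\dd s
\longrightarrow(0,f(0))\qquad\text{in }\rX_p\text{ as }t\to0 .
\]
Thus $\rho(t)=\rho_c+(b+c-g(\rho_c))\,t+o(t)$. By \eqref{eq:slope}, on some
interval $(0,t_0]$ we have $\rho>\rho_c$ if $b=\beta_w$, and $\rho<\rho_c$ if
$b=\beta_i$. In both cases $b=\beta(\rho)$ on that interval. This gives two
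further solutions on $[0,t_0]$, and Theorem~\ref{thm:exist}, applied from the
time $t_0$, extends them to $[0,\tau]$.
\end{proof}

\end{document}
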